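\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\G}{\mathbb G}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\Hol}{\mathrm{Hol}^\infty}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Extension sets in the symmetrized bidisk]
{Extension sets in the symmetrized bidisk: rigidity, classification and genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study norm preserving extension of holomorphic functions from subsets of the symmetrized bidisk $\G$ that are not assumed to be algebraic. The results, in the order of their proofs, are these.
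\begin{enumerate}
\item The Rigidity Theorem: A relatively polynomially convex set that satisfies von Neumann's inequality for polynomials and $2\times2$ $\Gamma$-contractions is a point, a complex geodesic, the union of the royal geodesic and a flat geodesic, or $\G$.
\item The Classification Theorem: An arbitrary subset has the norm preserving extension property if and only if it lies in one of these sets and has the same bounded holomorphic functions, with the same norms.
\item The Genericity Theorem: The zero set of a generic holomorphic function on $\G$ is a smooth curve with the same bounded holomorphic functions as $\G$. So the classification of algebraic extension sets by Agler, Lykova and Young fails for analytic varieties.
\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Classification}
Let $\pi(z_1,z_2)=(z_1+z_2,z_1z_2)=(s,p)$. The symmetrized bidisk is $\G=\pi(\D^2)$, its closure is $\Gamma$, and its distinguished boundary is $b\Gamma=\pi(\T^2)$. Throughout, $V$ is a non-empty subset of $\G$ and $\|f\|_V=\sup_V|f|$. We write $\Hol(V)$ for the bounded functions on $V$ that extend holomorphically to a neighbourhood of $V$. Our starting point is the main theorem of \cite{BS}.

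\medskip
\noindent\textbf{Theorem (Bhattacharyya and Sau).} {\em Let $\cA\subseteq\Hol(V)$. The $\cA$-extension property holds for $V$ exactly when $V$ is an $\cA$-von Neumann set.}
\medskip

Here the \emph{$\cA$-extension property} asks that each $f\in\cA$ be the restriction of some $g\in H^\infty(\G)$ with $\|g\|_\G=\|f\|_V$. When $\cA=\Hol(V)$ we speak simply of the \emph{extension property}. A $\Gamma$-contraction is a commuting pair $(S,P)$ with $\Gamma$ as a spectral set. It is subordinate to $V$ if its Taylor spectrum lies in $V$ and it is annihilated by every function holomorphic near $V$ that vanishes on $V$. The set $V$ is an \emph{$\cA$-von Neumann set} if
\begin{equation}\label{vN}
\|f(S,P)\|\le\|f\|_V
\end{equation}
for all $f\in\cA$ and all $\Gamma$-contractions subordinate to $V$.

This equivalence is modelled on work of Agler and McCarthy \cite{AM} on the bidisk, and has been carried to other domains \cite{KM,PT}. It does not tell us which sets have the two properties. To describe what is known, recall that a \emph{complex geodesic} is the range of a holomorphic map $\D\to\G$ with a holomorphic left inverse. Examples are the \emph{royal} and the \emph{flat} geodesics
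$$\cR=\{(2z,z^2):z\in\D\},\qquad F_\beta=\{(\beta+\bar\beta p,p):p\in\D\}\quad(\beta\in\D).$$

\begin{defn}
A subset of $\G$ is standard if it is a point, a complex geodesic, a set $\cR\cup F_\beta$, or $\G$.
\end{defn}

\noindent\textbf{Theorem (Agler, Lykova and Young \cite{ALY}).} {\em The algebraic subsets of $\G$ with the extension property are precisely the standard sets.}
\medskip

Algebraicity is used in \cite{ALY} to make a certain Riemann surface finitely connected. It is also assumed in the two point version of this theorem given by Kosi\'nski and Zwonek \cite{KZ}. Our main result makes no assumption on $V$. Call a subset of a geodesic \emph{negligible} if, once the geodesic is identified with $\D$, all its compact subsets have analytic capacity zero. Call a subset of $\cR\cup F_\beta$ negligible if it omits the point $\cR\cap F_\beta$ and meets both geodesics in negligible sets.

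\medskip
\noindent\textbf{Classification Theorem.} {\em Let $V\subseteq\G$ and $H^\infty(\G)|_V\subseteq\cA\subseteq\Hol(V)$. Then $V$ is an $\cA$-von Neumann set if and only if there is a standard set $W\supseteq V$ such that every $f\in\cA$ extends, with the same norm, to a member of $\Hol(W)$.

Moreover, $V$ has the extension property if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $V$ is a point.
\item[(b)] $V$ is obtained by deleting a negligible set from a complex geodesic or from some $\cR\cup F_\beta$.
\item[(c)] Restriction is a bijection of $H^\infty(\G)$ onto $\Hol(V)$.
\end{enumerate}}
\medskip

In case (c) restriction is an isometry, so $\overline V\supseteq b\Gamma$. Hence a relatively closed set with the extension property is standard as soon as its closure misses one point of $b\Gamma$, or one non-zero bounded holomorphic function on $\G$ vanishes on it.

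\subsection{Rigidity}
The classification rests on the next theorem, in which \eqref{vN} is tested only on $2\times2$ matrices. Its case (P) is the counterpart for $\G$ of the theorem in \cite{AM} that relatively polynomially convex extension sets in the bidisk are retracts.

\medskip
\noindent\textbf{Rigidity Theorem.} {\em Assume one of the following.
\begin{enumerate}
\item[(P)] $V=X\cap\G$, where $X$ is the polynomial hull of $\overline V$, and $\cA$ is the algebra of polynomials.
\item[(Z)] $V$ is the common zero set of a family of functions in $H^\infty(\G)$, and $\cA=H^\infty(\G)$.
\end{enumerate}
Then these statements are equivalent.
\begin{enumerate}
\item $V$ is standard.
\item $V$ has the extension property.
\item $V$ is an $\cA$-von Neumann set.
\item Inequality \eqref{vN} holds for all $f\in\cA$ and all $\Gamma$-contractions on $\C^2$ with two distinct joint eigenvalues in $V$.
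\end{enumerate}}

\subsection{Genericity}
Condition (c) is function theoretic, and one might hope that $\G$ is the only variety satisfying it. In fact most curves do. Give the space $\mathcal O(\G)$ of holomorphic functions the topology of locally uniform convergence, and let $V_h$ denote the zero set of $h$.

\medskip
\noindent\textbf{Genericity Theorem.} {\em For all $h$ in a dense $G_\delta$ subset of $\mathcal O(\G)$, the set $V_h$ is a smooth connected curve and restriction is an isometry of $H^\infty(\G)$ onto $\Hol(V_h)$. Such a curve has the extension property and is not standard.}
\medskip

Related phenomena are known elsewhere. Sibony \cite{Si} found a proper pseudoconvex subdomain of $\D^2$ with the same bounded holomorphic functions as $\D^2$. For lifts of curves of high degree to coverings of projective manifolds, L\'arusson \cite{La} proved an extension theorem for functions of slow growth, and Brudnyi \cite{Br} proved that restriction preserves the $H^\infty$-norm.

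Section 2 attaches a boundary measure to each pair of points of $V$ and studies it near a boundary point of $\cR$. This is the substitute for algebraicity. Sections 3, 4 and 5 prove the three theorems. The Epilogue treats operator valued functions and shows that convexity cannot be dropped from (P).

Several ideas are borrowed. The averaging of two extremal functions comes from \cite{AM}, and Lemmas \ref{rigid} and \ref{flat} have prototypes for algebraic sets in \cite{ALY}. Lemma \ref{measure} is a duality argument of a kind familiar from uniform algebras. The first step of Lemma \ref{cone} is a relative of the Carath\'eodory theorem of \cite{AMY}. Dominating sequences are due to Brown, Shields and Zeller \cite{BSZ}.

\section{Extremal measures}

\subsection{Co-ordinates}
Let $d$ be the pseudo-hyperbolic distance on $\D$, and let $c(\lambda,\mu)$ be the supremum of $d(g(\lambda),g(\mu))$ over holomorphic $g:\G\to\D$. For $a\in\T$ put
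$$\Phi_a(s,p)=\frac{2\bar ap-s}{2-\bar as},\qquad \Gamma_a=\pi(\{a\}\times\overline\D).$$
The \emph{faces} $\Gamma_a$ cover $\Gamma\setminus\G$. Agler and Young \cite{AY} proved that $\Phi_a(\G)\subseteq\D$ and
$$c(\lambda,\mu)=\max_{a\in\T}d(\Phi_a(\lambda),\Phi_a(\mu)).$$
We call $a$ \emph{extremal} for $(\lambda,\mu)$ if it attains this maximum.

With $w_j=i(1+z_j)/(1-z_j)$, points of $\G$ become unordered pairs $w_1,w_2$ in the upper half-plane $\HH$. Put $u=(w_1+w_2)/2$ and $v=(w_1-w_2)^2/4$. Then
\begin{equation}\label{uv}
u=\frac{i(1-p)}{1-s+p},\qquad v=\frac{4p-s^2}{(1-s+p)^2},\qquad \frac{u-i}{u+i}=\frac{s-2p}{2-s}=-\Phi_1 .
\end{equation}
An automorphism $m$ of $\D$ acts on $\Gamma$ by $\pi(z_1,z_2)\mapsto\pi(m(z_1),m(z_2))$. The function $\Phi_{m(a)}\circ m$ is $\Phi_a$ followed by an automorphism of $\D$. This is clear for rotations, and it follows from \eqref{uv} when $a=m(a)=1$, since $m$ is then affine in $w$. The action also preserves the algebra $A(\Gamma)$ of continuous functions holomorphic in $\G$, which is the uniform closure of the polynomials. So we may use it to normalize.

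\begin{lem}\label{division}
Let $\lambda=(s_0,p_0)\in\G$. Every $g\in H^\infty(\G)$ can be written as $g(\lambda)+(s-s_0)g_1+(p-p_0)g_2$ with $g_j\in H^\infty(\G)$ and $\|g_j\|_\G\le C_\lambda\|g\|_\G$.
\end{lem}

\begin{proof}
The polynomial $Q(z)=z^2-s_0z+p_0$ has its zeros in $\D$. Division in each variable gives $g\circ\pi=Q(z_1)k_1+Q(z_2)k_2+k_3$, where $k_3$ has degree at most one in each variable and the $k_j\in H^\infty(\D^2)$ depend boundedly on $g$. Substitute $Q(z_j)=(s-s_0)z_j-(p-p_0)$ and symmetrize. The symmetrization of $k_3$ is affine in $(s,p)$, so the lemma follows.
\end{proof}

\subsection{The measures}
From here to the end of Section 3 we assume (P) or (Z), together with statement (4) of the Rigidity Theorem. In case (Z) let $\cB=H^\infty(\G)$. In case (P) let $\cB$ be the algebra of functions in $H^\infty(\G)$ that extend continuously to the complement in $\Gamma$ of finitely many faces. We claim that
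\begin{equation}\label{two}
d(f(\lambda),f(\mu))\le c(\lambda,\mu)\qquad(\lambda,\mu\in V,\ f\in\cB,\ \|f\|_V<1).
\end{equation}
Let $r=c(\lambda,\mu)>0$. Apply the affine map $\C\to\C^2$ with $0\mapsto\lambda$ and $r\mapsto\mu$ to the matrix $\left(\begin{smallmatrix}0&0\\ \sqrt{1-r^2}&r\end{smallmatrix}\right)$, and call the result $(S,P)$. By Pick's theorem, $\|f(S,P)\|$ is the least norm of a function in $H^\infty(\D)$ with the values $f(\lambda),f(\mu)$ at $0,r$. Hence $(S,P)$ is a $\Gamma$-contraction, and (4) gives \eqref{two} for $f\in\cA$. In case (P), consider the functions
$$e_{a,n}=\Big(\frac{1-\bar az_1}2\Big)^{1/n}\Big(\frac{1-\bar az_2}2\Big)^{1/n}$$
in the unit ball of $A(\Gamma)$. They vanish on $\Gamma_a$ and tend to $1$ elsewhere. Multiplying $f\in\cB$ by finitely many of them puts it in $A(\Gamma)$, and letting $n\to\infty$ proves the claim.

Let $M$ be the Stone--\v Cech compactification of the discrete set $V$. Bounded functions on $V$ are continuous functions on $M$, and $(s,p)$ maps $M$ into $\overline V$.

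\begin{lem}\label{measure}
Let $\lambda\ne\mu$ be in $V$. Let $\Psi\in\cB$ satisfy $\|\Psi\|_\G\le1$, $\Psi(\lambda)=0$ and $\Psi(\mu)=r=c(\lambda,\mu)$. There is a probability measure $\nu$ on $M$ with the following properties. It gives no mass to the part of $M$ over any one face, and it makes $\Psi$ uniformly distributed on $\T$. For $f\in\cB$, the conditional expectation of $f$ given $\Psi$ is $(Ef)(\Psi)$, where $Ef\in H^\infty(\D)$ and
$$\|Ef\|_\D\le\|f\|_V,\qquad Ef(0)=f(\lambda),\qquad Ef(r)=f(\mu).$$
\end{lem}

\begin{proof}
Let $P_r$ be the Poisson kernel at $r$ and put $\Lambda(f)=(f(\mu)-(1-r^2)f(\lambda))/r$. If $\|f\|_V<1$, then \eqref{two} provides $k$ in the unit ball of $H^\infty(\D)$ with $k(0)=f(\lambda)$ and $k(r)=f(\mu)$, and $\Lambda(f)$ is the mean of $\bar zkP_r$ over $\T$. Thus $|\Lambda(f)|\le\|f\|_V$ on $\cB$, while $\Lambda(\Psi)=1$. Represent $\Lambda$ by a measure $\alpha$ of norm one on $M$. Then $\Psi\alpha$ is positive and $|\Psi|=1$ almost everywhere. Put
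$$\nu=P_r(\Psi)^{-1}\Psi\alpha=\frac{(1-r\Psi)(\Psi-r)}{1-r^2}\,\alpha .$$
The definition of $\Lambda$ gives $\int f\,d\nu=f(\lambda)$ and $\int fP_r(\Psi)\,d\nu=f(\mu)$. In particular $\int f\Psi^n\,d\nu=0$ for $n\ge1$. This proves the assertions about $\Psi$ and $E$. Finally $\int e_{a,n}\,d\nu=e_{a,n}(\lambda)\to1$, so there is no mass over $\Gamma_a$.
\end{proof}

\subsection{Behaviour at the extremal point}
Suppose that $1$ is extremal for $(\lambda,\mu)$. By \eqref{uv} we may take $\Psi$ to be a M\"obius function of $u$, and we then regard $Ef$ as a function on $\HH$. Almost everywhere, $w_1$ and $w_2$ are finite and $u$ is real, so both $w_j$ are real. Hence
\begin{equation}\label{bGamma}
\lambda\text{ has a representing measure on }\overline V\cap b\Gamma .
\end{equation}
Write $w_1,w_2=x\pm y$, giving both signs of $y$ equal probability, and let $\omega_x$ be the conditional law of $y$ given $x$.

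\begin{lem}\label{moment}
Suppose that $\lambda,\mu\in V$ do not lie on a common flat geodesic and that $1$ is extremal for them. Then $\pi(1,1)\in\overline V$. Moreover, there is a real polynomial $h$ of degree at most two such that $\{v=h(u)\}\cap\G$ is a complex geodesic through $\lambda$ and $\mu$.
\end{lem}

\begin{proof}
For $\xi\ge0$ the function $f_\xi=(e^{i\xi w_1}+e^{i\xi w_2})/2=e^{i\xi u}\cos(\xi\sqrt v)$ is in $\cB$. Put $\chi(w,\pm\xi)=e^{-i\xi w}Ef_\xi(w)$. For almost every real $x$,
\begin{equation}\label{chi}
\chi(x,\xi)=\int\cos(\xi y)\,d\omega_x(y).
\end{equation}
These values are real, so $\chi(\cdot,\xi)$ extends by reflection to an entire function bounded by $e^{|\xi\im w|}$. Bernstein's inequality gives
\begin{equation}\label{bern}
|\partial_w^k\chi(w,\xi)|\le|\xi|^ke^{|\xi\im w|}\qquad(k\ge0).
\end{equation}
By \eqref{chi} and Montel's theorem, $\chi$ is jointly continuous. By Bochner's theorem we may therefore redefine $\omega_x$ on a null set so that \eqref{chi} holds for all real $x$ and $\xi$.

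Let $h_\xi=2(1-\chi(\cdot,\xi))/\xi^2$. These functions are non-negative on $\R$, and
$$h_\xi(u(\lambda))\to v(\lambda),\qquad h_\xi(u(\mu))\to v(\mu)\qquad(\xi\to0).$$
By \eqref{bern}, $h_\xi$ differs from a real affine function by a locally bounded amount. Since $u(\lambda)$ is not real, the $h_\xi$ form a normal family as $\xi\to0$. Let $h$ be a limit. By \eqref{bern} and Fatou's lemma, $h$ is a real polynomial of degree at most two, and
\begin{equation}\label{second}
\int y^2\,d\omega_x(y)\le h(x)=\gamma x^2+\cdots,\qquad 0\le\gamma\le1.
\end{equation}
Also $v=h(u)$ at $\lambda$ and $\mu$.

We show that $\gamma<1$. Since $w_1w_2=u^2-v$, for $\gamma=1$ the equation $v=h(u)$ reads $(w_1-b)(w_2-b)=k$ with $b,k$ real. It has a solution in $\HH^2$, so $k<0$. It then says that an involutive automorphism exchanges $w_1$ and $w_2$. In the disk this involution is $(\beta-z)/(1-\bar\beta z)$ for some $\beta$, and the equation becomes $s=\beta+\bar\beta p$. This was excluded.

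For almost every $x$, \eqref{second} yields a point $x\pm y$ of $\overline V$ with $y^2\le h(x)$. Both co-ordinates tend to infinity with $x$, so $\pi(1,1)\in\overline V$.

Finally, for real $w$ the quadratic $t\mapsto(w-t)^2-h(t)$ has positive leading coefficient and is non-positive at $w$, so its zeros are real. Thus $t\pm\sqrt{h(t)}$ is never real for $t\in\HH$. Both numbers lie in $\HH$ when $t=iN$ with $N$ large, hence for all $t\in\HH$. They define a holomorphic map $\HH\to\G$ with left inverse $u$.
\end{proof}

\begin{lem}\label{cone}
In case (Z), under the hypotheses of Lemma \ref{moment}, there is $\kappa\in[0,1)$ such that every $g\in H^\infty(\G)$ vanishing on $V$ satisfies, in the co-ordinates $w_1,w_2$,
$$g\big(iN(1+\kappa),iN(1-\kappa)\big)\to0\qquad\text{as }N\to\infty\text{ through real values}.$$
\end{lem}

\begin{proof}
\textbf{1. The limit law.} On the tube $\im\zeta>|\im w|$ define
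$$K(w,\zeta)=i\int_0^\infty e^{i\xi\zeta}\chi(w,\xi)\,d\xi,\qquad\text{so that}\quad|K|\le\frac1{\im\zeta-|\im w|}.$$
For real $x$ we have $K(x,\zeta)=\int(y-\zeta)^{-1}d\omega_x(y)$. For $\epsilon>0$, the function $K(w,\zeta+i\epsilon)$ is bounded and holomorphic in $(\zeta+w,\zeta-w)\in\HH^2$, and its boundary values on $\R^2$ have non-negative imaginary part. The Poisson formula gives $\im K\ge0$.

So for real $b>|a|$, the function $t\mapsto K(at,bt)$ on $\HH$ is the Cauchy transform of a finite positive measure. Consequently $NK(iaN,ibN)$ has a purely imaginary limit as $N\to\infty$. The points $(ia,ib)$ form a set of uniqueness, so by Vitali's theorem $NK(Nw,N\zeta)$ converges on the whole tube. At $w=1$ this function is the Cauchy transform of the law of $y/N$ under $\omega_N$. These laws are tight by \eqref{second}. Hence they converge weakly to a symmetric probability measure $\tau$ with $\int t^2\,d\tau\le\gamma<1$.

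It follows that $\chi(Nx,1/N)\to\hat\tau(x)$ for $x>0$. By \eqref{bern} and Vitali's theorem, there is an entire function $\Theta$, real on $\R$ and bounded by $e^{|\im w|}$, with $\chi(Nw,\xi/N)\to\Theta(w\xi)$ for $w\in\C$ and $\xi>0$. For $-1<a<1$,
$$\lim_N NK(iaN,iN)=i\int_0^\infty e^{-\xi}\Theta(ia\xi)\,d\xi=i\sum_{n\ge0}\Theta^{(n)}(0)(ia)^n .$$
This is purely imaginary, so $\Theta$ is even. Thus $\Theta=\hat\tau$ on all of $\R$, and $\tau$ is carried by $[-1,1]$ by the Paley--Wiener theorem. Since $\int t^2\,d\tau<1$, we can fix $\kappa\in[0,1)$ in the support of $\tau$.

Multiply $\nu$ by a function of $x$ so that $x/N$ has the standard Cauchy law, and call the result $\nu_N$. Then $Ef(iN)=\int f\,d\nu_N$. Let $\rho_N$ be the law of $(x/N,y/N)$ under $\nu_N$. By the above, $\rho_N$ converges weakly to the law $\rho$ of $(x,tx)$, where $x$ is standard Cauchy and $t$ is independent of $x$ with law $\tau$.

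\textbf{2. Localization.} Write $f_N(w_1,w_2)=f(Nw_1,Nw_2)$, and define $L_N(f)=E(f_{1/N})(iN)$ for $f\in H^\infty(\G)$. This functional annihilates multiples of $g_N$. By \eqref{uv} it also annihilates multiples of $s-2p$, because the factor $(u-iN)/(u+iN)$ comes out of the conditional expectation.

Let $\lambda_t$ be the point $w_1,w_2=i(1\pm t)$. There $s=2p$ and $p=p_t=-t^2/(4-t^2)$. Put $q=s^2-4p-\kappa^2(1-p)^2$. Then
$$q\equiv-(4-\kappa^2)(1-p)(p-p_\kappa)\pmod{s-2p},$$
and by \eqref{uv}, $q=(t^2-\kappa^2)(1-p)^2$ when $y=tx$. Lemma \ref{division} gives
$$g_N=g_N(\lambda_\kappa)+(s-2p)k_1+(p-p_\kappa)k_2$$
with $k_1,k_2$ bounded independently of $N$. Multiplying by $(1-p)f$ and applying $L_N$, we get
\begin{equation}\label{local}
(4-\kappa^2)\,g_N(\lambda_\kappa)\,L_N((1-p)f)=L_N(qk_2f)\qquad(f\in H^\infty(\G)).
\end{equation}

The function $\eta=\sqrt{w_1}\sqrt{w_2}\,(\sqrt{w_1}+\sqrt{w_2})^{-2}$, with roots in the first quadrant, is bounded by $1/2$. It is continuous at every real point other than $(0,0)$, a point which has no mass for $\rho_N$ or $\rho$. For $|t|\le1$, on the line $y=tx$ it has the constant value
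$$\eta_t=\frac{\sqrt{1-t^2}}{2+2\sqrt{1-t^2}}.$$
Take $f=Q(\eta)$, where $Q$ is a polynomial that is positive on $[0,1/4]$. By the Poisson formula in $x$,
$$L_N((1-p)f)\to\int(1-p)f\,d\rho=\int(1-p_t)Q(\eta_t)\,d\tau\ge\int Q(\eta_t)\,d\tau .$$
The right side of \eqref{local} has modulus at most $\|k_2\|_\G\int|qf|\,d\rho_N$. Hence
$$\limsup_N|g_N(\lambda_\kappa)|\le C\,\frac{\int|t^2-\kappa^2|\,Q(\eta_t)\,d\tau}{\int Q(\eta_t)\,d\tau},$$
with $C$ independent of $Q$. Choose $Q(\eta)=(1-(\eta-\eta_\kappa)^2)^n$. Since $\eta_t$ is strictly monotone in $t^2$ and $\kappa$ is in the support of $\tau$, the quotient tends to $0$ as $n\to\infty$.
\end{proof}

\section{Proof of the Rigidity Theorem}

The implication $(1)\Rightarrow(2)$ is in \cite{ALY}, $(2)\Rightarrow(3)$ is in \cite{BS}, and $(3)\Rightarrow(4)$ is trivial. We assume (4) and prove (1).

For an automorphism $m$ of $\D$, let $C_m=\{\pi(z,m(z)):z\in\D\}$. The identity gives $\cR$, and the involutions $\sigma(z)=(\beta-z)/(1-\bar\beta z)$ give the flat geodesics, which partition $\G$. Note that $C_m$ meets $C_\sigma$ whenever $\sigma m$ is elliptic, and that being elliptic and being hyperbolic are open conditions.

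\begin{lem}\label{rigid}
Let $m$ be the identity, a hyperbolic automorphism or an involution. If $C_m$ contains two points of $V$, then $C_m\subseteq V$.
\end{lem}

\begin{proof}
We may assume that $m(w)=bw$ with $b\ge1$, or that $m(w)=-1/w$. In both cases $w_1+w_2$ and $-1/w_1-1/w_2$ map $C_m$ biholomorphically onto $\HH$. That is, $\Phi_1$ and $\Phi_{-1}$ map $C_m$ biholomorphically onto $\D$. So both $1$ and $-1$ are extremal for the two given points $\lambda,\mu$. Compose $\Phi_{\pm1}$ with automorphisms to obtain $\Psi_\pm$ with the values $0$ and $c(\lambda,\mu)$ at $\lambda$ and $\mu$. Then $\Psi_+=\Psi_-$ on $C_m$. Apply Lemma \ref{measure} to $\Psi=(\Psi_++\Psi_-)/2$. Since $|\Psi|=1$ almost everywhere, $\Psi_+=\Psi_-=\Psi$ almost everywhere.

Let $\lambda_0\in C_m$, $\zeta=\Psi(\lambda_0)$ and $\zeta_\pm=\Phi_{\pm1}(\lambda_0)$. The functional $f\mapsto Ef(\zeta)$ annihilates $(\Psi_\pm-\zeta)\cB$. So it annihilates the multiples of
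$$(\zeta_+-1)s+2p-2\zeta_+\qquad\text{and}\qquad(\zeta_-+1)s+2p+2\zeta_- .$$
These affine functions are independent and vanish at $\lambda_0$. Using Lemma \ref{division} in case (Z), we conclude that $Ef(\zeta)=f(\lambda_0)$ for $f\in\cA$. Thus $|f(\lambda_0)|\le\|f\|_V$ on $\cA$, which in both cases forces $\lambda_0\in V$.
\end{proof}

\begin{lem}\label{flat}
If a flat geodesic $F$ contains two points of $V$, then $V$ is $F$, $\cR\cup F$ or $\G$.
\end{lem}

\begin{proof}
We use Lemma \ref{rigid} repeatedly. First, $F=C_\sigma\subseteq V$. Suppose that $V$ contains a second flat geodesic. Every $C_m$ with $m$ near the identity meets both. So $V$ contains $\cR$, and it contains $C_m$ for all hyperbolic $m$ near the identity. Any flat geodesic meets $\cR$ and one of these $C_m$, which is disjoint from $\cR$. Hence $V=\G$.

Now suppose that $F$ is the only flat geodesic in $V$, and let $\mu=\pi(z_1,z_2)\in V\setminus F$. If $z_1=z_2$, then $\cR\subseteq V$. It remains to exclude $z_1\ne z_2$. In that case the involution $\sigma'$ with $\sigma'(z_1)=\sigma(z_2)$ differs from $\sigma$. So $m=\sigma\sigma'$ is hyperbolic, $m(z_1)=z_2$, and $\sigma m$ is elliptic. Following $m$ by a small rotation about $z_2$ gives $m'\neq m^{\pm1}$ with the same three properties. Both $C_m$ and $C_{m'}$ contain $\mu$ and meet $F$, so both lie in $V$. Their intersection is finite, and every flat geodesic near $F$ meets both. This puts a second flat geodesic in $V$, a contradiction.
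\end{proof}

We may now assume that $V$ has more than one point and meets each flat geodesic at most once. If $\cR\subseteq V$, this forces $V=\cR$. So we also assume $\cR\not\subseteq V$.

\begin{lem}\label{curve}
The set $V$ is an analytic subset of $\G$ of pure dimension one.
\end{lem}

\begin{proof}
\textbf{Case (Z).} We need only exclude an isolated point $\lambda$. Let $I$ and $\mathfrak m$ be the ideals of $V$ and $\lambda$ in $H^\infty(\G)$. By Lemma \ref{division}, $\mathfrak m^k$ is finitely generated and consists of the functions vanishing to order at least $k$ at $\lambda$. By the local Nullstellensatz, for some $k$ each generator of $\mathfrak m^k$ is a combination of members of $I$ whose coefficients are holomorphic near $\lambda$. Replacing the coefficients by Taylor polynomials gives $\mathfrak m^k\subseteq I+\mathfrak m^{k+1}$. By Nakayama's lemma, some $g\in1+\mathfrak m$ satisfies $g\,\mathfrak m^k\subseteq I$. Then $g(\lambda)=1$ and $g=0$ on $V\setminus\{\lambda\}$, contrary to \eqref{two}.

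\textbf{Case (P).} We use the following theorem of Aupetit and Wermer \cite{AW}. Let $t$ belong to a uniform algebra on $K_0$ with spectrum $K$, and let $U\subseteq t(K)$ be a component of $\C\setminus t(K_0)$. If the fibres of $t$ are finite over a subset of $U$ of positive logarithmic capacity, then $t^{-1}(U)$ is a one-dimensional analytic space on which the algebra consists of holomorphic functions.

By \eqref{bGamma}, $X$ is the hull of $\overline V\cap b\Gamma$. So Rossi's local maximum principle \cite{Ro} holds on $V=X\cap\G$; in particular $V$ has no isolated points. Take a point of $V$ and normalize it to be $(0,p_0)\in F_0$. Put $t=s/(1+p)$ and
$$K=X\cap\{|t|\le\delta,\ |p-p_0|\le\epsilon\}.$$
Choose first $\epsilon$ and then $\delta$ so small that this box lies in $\G$ and $K$ misses $\{|p-p_0|=\epsilon\}$. Then $K$ is polynomially convex, and by Rossi's principle it is the hull of $K_0=K\cap\{|t|=\delta\}$. For real $\beta\in(-\delta,\delta)$ the fibre $\{t=\beta\}$ lies in $F_\beta$, so it has at most one point. The theorem of Aupetit and Wermer and the proper mapping theorem now show that $V$ is an analytic curve in the open box.
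\end{proof}

Let $\Omega$ be the set of $a\in\T$ that are extremal for some pair of distinct points of $V$.

\begin{lem}\label{arc}
The set $\Omega$ contains no arc.
\end{lem}

\begin{proof}
Suppose that it does. We show that $\cR\subseteq V$, contrary to our assumption. We identify a subarc with a bounded open interval $I$ of the real $w$-axis.

\textbf{Case (Z).} Let $g\in H^\infty(\G)$ vanish on $V$ but not identically on $\cR$. For $a\in I$, apply Lemma \ref{cone} after the automorphism $w\mapsto1/(a-w)$. We get $r(a)\ge1$ with $g(a+iy,a+ir(a)y)\to0$ as $y\downarrow0$. For an integer $b\ge1$ put
$$\epsilon_n(a)=\min_{1\le r\le b}\ \sup_{0<y<1/n}|g(a+iy,a+iry)|.$$
By the Schwarz--Pick lemma the supremum is continuous in $r$, so the minimum exists and is a Borel function of $a$. For some $b$, we have $\epsilon_n\to0$ on a set of positive measure. By Egorov's theorem the convergence is uniform on a set $I'$ of positive measure.

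The function $g(w,w)$ has non-zero vertical limits almost everywhere. Choose a density point $a_0$ of $I'$ where it has such a limit. Along a subsequence, $g(a_0+w_1/n,a_0+w_2/n)$ converges locally uniformly on $\HH^2$ to some $g_\infty$ with $g_\infty(i,i)\ne0$. Given $t\in\R$, choose $a_n\in I'$ with $n(a_n-a_0)\to t$. Let $r_t$ be a limit point, along the subsequence, of the values of $r$ that attain $\epsilon_n(a_n)$. Then $g_\infty(t+iy,t+ir_ty)=0$ for $0<y<1$. So $g_\infty$ vanishes on the curve $\{(t+w,t+r_tw):w\in\HH\}$. We have $r_t\neq1$ because $g_\infty(i,i)\ne0$, so different $t$ give different curves. But the zero set of $g_\infty$ has only countably many irreducible components. Hence no such $g$ exists, and $\cR\subseteq V$.

\textbf{Case (P).} The set $J=\{a\in\T:\Gamma_a\subseteq X\}$ is closed. It contains no arc. For otherwise, taking $\beta$ close to the midpoint of that arc, the involution $\sigma$ would map the rest of $\T$ into the arc. The boundary of $F_\beta=C_\sigma$ would then lie in $X$, giving $F_\beta\subseteq V$. So we may shrink $I$ to be disjoint from $J$.

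If $a\notin J$, then $X\cap\Gamma_a\subseteq b\Gamma$. Indeed, a point $\pi(a,z)\in X$ with $|z|<1$ has a representing measure on $\overline V\cap b\Gamma$. Integrating $e_{a,n}$ shows that this measure is carried by $\pi(\{a\}\times\T)$. So it is the Poisson measure, its support is this whole circle, and $a\in J$.

Let $U$ be the disk with diameter $I$, which we take to be small, and let
$$N=\{(w_1+w_2,w_1w_2):w_1,w_2\in U\}\subseteq\C^2 .$$
Let $V'$ be the part of $V$ that lies in $N$ in these co-ordinates. By Lemma \ref{curve} and the last paragraph, $V'$ is a closed analytic curve in $N\setminus\R^2$. So is its complex conjugate $V''$. We use the reflection principle of Shiffman and Alexander \cite{Sh,Al}: if $N\subseteq\C^n$ is open and an analytic subset of $N\setminus\R^n$ has pure dimension one, both being invariant under conjugation, then the closure of that subset in $N$ is analytic. By Lemma \ref{moment}, the closure of $V'\cup V''$ contains $(2w,w^2)$ for $w\in I$. Hence it contains these points for all $w\in U$. Those with $\im w>0$ belong to $V'$. Since $V$ is analytic, $\cR\subseteq V$.
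\end{proof}

We can now finish the proof. Let $\Delta\subseteq V$ be an embedded holomorphic disk and let $\lambda\in V$. The function
$$\psi(\mu,\theta)=d\big(\Phi_{e^{i\theta}}(\lambda),\Phi_{e^{i\theta}}(\mu)\big)^2$$
is real analytic on $(\Delta\setminus\{\lambda\})\times\R$. By Lemma \ref{arc} it is non-constant in $\theta$ for every $\mu$. So if $e^{i\theta}$ is extremal for $(\lambda,\mu)$, then $\partial_\theta^k\psi=0\ne\partial_\theta^{k+1}\psi$ at $(\mu,\theta)$ for some $k\ge1$. By the implicit function theorem, all such $(\mu,\theta)$ lie on the graphs of countably many continuous functions $\theta_j$ defined on closed subdisks. The sets
$$\{\mu:e^{i\theta_j(\mu)}\text{ is extremal for }(\lambda,\mu)\}$$
are closed and cover $\Delta\setminus\{\lambda\}$. By Baire's theorem one of them contains a disk $\Delta'$, and by Lemma \ref{arc} the corresponding $\theta_j$ is constant on $\Delta'$. We may therefore assume that $1$ is extremal for $(\lambda,\mu)$ for all $\mu\in\Delta'$.

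Let $u_0=u(\lambda)$, and let $\ell$ be the real affine function with $\ell(u_0)=v(\lambda)$. The polynomial given by Lemma \ref{moment} for $(\lambda,\mu)$ is $\ell(w)+\gamma(\mu)(w-u_0)(w-\bar u_0)$, where
$$\gamma(\mu)=\frac{v(\mu)-\ell(u(\mu))}{(u(\mu)-u_0)(u(\mu)-\bar u_0)}.$$
This function is real and holomorphic on $\Delta'$, hence constant. So a single geodesic $D$ contains $\lambda$ and $\Delta'$, and therefore $\Delta$. An irreducible curve is determined by any disk in it, so $D$ does not depend on $\lambda$. Thus $V\subseteq D$. Since $V$ is analytic and contains $\Delta$, we have $V=D$. \qed

\section{Proof of the Classification Theorem}

Suppose that there is a standard set $W$ as in the statement. It has the extension property by \cite{ALY}. So $V$ has the $\cA$-extension property, and is an $\cA$-von Neumann set by \cite{BS}.

Conversely, let $V$ be an $\cA$-von Neumann set, so that it has the $\cA$-extension property. Let $W$ be the common zero set of the functions in $H^\infty(\G)$ that vanish on $V$. Given $g\in H^\infty(\G)$, let $g'$ be a norm preserving extension of $g|_V$. Then $g-g'$ vanishes on $V$, hence on $W$. For a $\Gamma$-contraction subordinate to $W$ we get
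$$\|g(S,P)\|=\|g'(S,P)\|\le\|g'\|_\G=\|g\|_V\le\|g\|_W .$$
By case (Z) of the Rigidity Theorem, $W$ is standard. To extend $f\in\cA$ to $W$, extend it to $\G$ and restrict. This proves the first assertion.

Now let $V$ have the extension property, and keep the same $W$. If $W$ is a point we have (a), and if $W=\G$ we have (c). Otherwise $W$ is a geodesic or, after an automorphism, $\cR\cup F_0$. The set $V$ is connected, since by the maximum principle a non-constant function with values $0$ and $1$ has no norm preserving extension. If $W=\cR\cup F_0$, then $V$ lies in neither geodesic, so it contains $(0,0)$.

Let $D$ be one of the geodesics that make up $W$. There is a holomorphic map $\varrho:\G\to\D$ that identifies $D$ with $\D$ and is constant on the other geodesic, if there is one: take a left inverse, or $s/2$, or $p-s^2/4$. The set $\varrho(V)=\varrho(V\cap D)$ is connected and is not a point. Let $K\subseteq\D\setminus\varrho(V)$ be compact, and let $U$ be the component of $\C\setminus K$ that contains $\varrho(V)$. For $k\in H^\infty(U)$ we have $k\circ\varrho\in\Hol(V)$. So $k$ agrees on $\varrho(V)$, and hence on $U\cap\D$, with a member of $H^\infty(\D)$. If $U$ were bounded, this would fail for $k=1/(z-b)$ with $b\in\D\setminus\overline U$. So $U$ is unbounded, and every such $k$ is constant by Liouville's theorem. Thus $K$ has analytic capacity zero, which gives (b).

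For the converse, (a) is trivial. Suppose that (b) holds, with $V$ obtained from $W$, and let $f$ be holomorphic on an open set $O\supseteq V$ and bounded on $V$. Since $V$ is dense in $W$, we have $|f|\le\|f\|_V$ on $O\cap W$. The set $W\setminus O$ is relatively closed and negligible, hence removable for bounded holomorphic functions. So $f|_V$ extends to $W$ with the same norm, and then to $\G$ by \cite{ALY}.

Finally assume (c). Let $g\in H^\infty(\G)$ and $|b|>\|g\|_V$. By surjectivity, some $k\in H^\infty(\G)$ satisfies $k(g-b)=1$ on $V$. By injectivity this holds on $\G$, so $g$ omits $b$. Hence $\|g\|_\G=\|g\|_V$, and $V$ has the extension property. \qed

\section{Proof of the Genericity Theorem}

We begin with explicit singular examples. For $a\in\D$ let $L_a=\pi(\{a\}\times\D)$, the part in $\G$ of the line $p-as+a^2=0$. Any two of these meet transversally, and no three have a common point. For $Z\subseteq\D$ with no accumulation point in $\D$, the union $L(Z)=\bigcup_{a\in Z}L_a$ is an analytic curve. Call such a $Z$ \emph{dominating} if $\|k\|_Z=\|k\|_\D$ for all $k\in H^\infty(\D)$.

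\begin{lem}\label{lines}
If $Z$ is dominating, then restriction is an isometry of $H^\infty(\G)$ onto $\Hol(L(Z))$.
\end{lem}

\begin{proof}
Restriction is clearly isometric. Let $f\in\Hol(L(Z))$ have norm one, and put $f_a(z)=f(\pi(a,z))$. Then $f_a(b)=f_b(a)$ for $a,b\in Z$. Restriction $H^\infty(\D)\to\ell^\infty(Z)$ is a weak$^*$ continuous isometry, so its pre-adjoint is onto. Hence for each $z\in\D$ there is $(c_a(z))\in\ell^1(Z)$ with $k(z)=\sum_ac_a(z)k(a)$ for all $k\in H^\infty(\D)$. Put
$$g(z,z')=\sum_{a,b\in Z}c_a(z)c_b(z')f_a(b)=\sum_{a\in Z}c_a(z)f_a(z').$$
The first expression is symmetric, and the second is bounded and holomorphic in $z'$ for fixed $z$. For $b\in Z$ we have $g(z,b)=\sum_ac_a(z)f_b(a)=f_b(z)$. Since $Z$ is dominating, $|g|\le1$. So $g$ is a symmetric holomorphic function on $\D^2$, and it gives the extension.
\end{proof}

Let $\mathcal N$ be the set of $h\in\mathcal O(\G)$ such that every critical point of $h$ on $V_h$ is non-degenerate and restriction is an isometry of $H^\infty(\G)$ onto $\Hol(V_h)$.

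\begin{lem}\label{dense}
The set $\mathcal N$ is dense in $\mathcal O(\G)$.
\end{lem}

\begin{proof}
It suffices to approximate a non-constant polynomial $h_0$ on $\Gamma(r)=\pi(r\overline\D\times r\overline\D)$, where $r<1$. After adding a small constant, we may assume that $0$ is a regular value of $H=h_0\circ\pi$ and that no $H(a,\cdot)$ vanishes identically. Then $Y=V_{h_0}$ is smooth, and $L_a$ is transversal to $Y$ for all but finitely many $a$.

Let $r<r_1<r_2<\cdots\to1$. Choose finite sets $Z_n\subseteq r_n\T$ so fine that
\begin{enumerate}
\item[(i)] $\|k\|_{r_n\D}\le\|k\|_{Z_n}+1/n$ for every $k$ in the unit ball of $H^\infty(\D)$;
\item[(ii)] every $k$ in the unit ball of $\Hol(Y)$ that vanishes on $Y\cap L(Z_n)$ satisfies $|k|\le1/n$ on $Y\cap\Gamma(r_n)$.
\end{enumerate}
Both are possible by equicontinuity and the maximum principle. For (ii), note that each point of $Y\cap\partial\Gamma(r_n)$ lies on some $L_a$ with $|a|=r_n$, and by Hurwitz's theorem each of its neighbourhoods in $Y$ meets $L_{a'}$ for all $a'$ near $a$. Choosing the points one at a time and avoiding finitely many values at each step, we also arrange that the lines are transversal to $Y$ and that no two of them meet on $Y$.

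The set $Z=\bigcup Z_n$ is dominating by (i). Let $b$ be holomorphic on $\D$ with simple zeros exactly at $Z$. Multiplying by the exponential of a polynomial, we can make $b$ as close to $1$ on $r\overline\D$ as we wish. Then $h=h_0\,b(z_1)b(z_2)$ approximates $h_0$, and $V_h=Y\cup L(Z)$ has only simple transversal crossings. Given $f\in\Hol(V_h)$, Lemma \ref{lines} provides $g\in H^\infty(\G)$ with $g=f$ on $L(Z)$ and $\|g\|_\G=\|f\|_{L(Z)}$. By (ii), $g=f$ on $Y$ as well. So $h\in\mathcal N$.
\end{proof}

Let $B$ be the unit ball of $H^\infty(\G)$ and $K_n=\Gamma(1-1/n)$. Let $\mathcal U_n$ be the set of $h$ with these two properties.
\begin{enumerate}
\item[($\alpha$)] For every $f$ in the unit ball of $\Hol(V_h)$, some $g\in B$ satisfies $|f-g|\le1/n$ on $V_h\cap K_n$.
\item[($\beta$)] Every $g\in B$ satisfies $\|g\|_{K_n}\le\|g\|_{V_h}+1/n$.
\end{enumerate}

\begin{lem}\label{interior}
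Every $h\in\mathcal N$ is an interior point of every $\mathcal U_n$.
\end{lem}

\begin{proof}
Let $h_j\to h$. By Hurwitz's theorem, every point of $V_h$ is a limit of points of $V_{h_j}$. If $g_j\in B$ and $g_j\to g$ locally uniformly, it follows that $\|g\|_\G=\|g\|_{V_h}\le\liminf\|g_j\|_{V_{h_j}}$. By Montel's theorem, ($\beta$) holds for $h_j$ when $j$ is large.

Next let $f_j$ be in the unit ball of $\Hol(V_{h_j})$. We claim that each point of $V_h$ has a neighbourhood on which, for large $j$, the function $f_j$ has a holomorphic extension bounded by $3$. At a regular point this follows from the implicit function theorem. At a critical point, the holomorphic Morse lemma gives convergent co-ordinate systems $(x_j,y_j)$, valid for $|x_j|,|y_j|<\delta$, in which $h_j=x_jy_j-\epsilon_j$ with $\epsilon_j\to0$. The Laurent expansion, or two Taylor expansions if $\epsilon_j=0$, gives
$$f_j=\sum_{k\ge0}a_kx_j^k+\sum_{k\ge1}b_ky_j^k\quad\text{on }V_{h_j},\qquad|a_k|,|b_k|\le\delta^{-k}.$$
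The right side is bounded by $3$ for $|x_j|,|y_j|<\delta/2$. This proves the claim.

Cover $V_h$ by countably many such neighbourhoods, and pass to a subsequence along which all the local extensions converge. The limits agree on $V_h$, where they define a holomorphic function $f$ bounded by $1$. By Cartan's extension theorem $f\in\Hol(V_h)$. So $f=g|_{V_h}$ for some $g\in B$. By compactness, $\|f_j-g\|_{V_{h_j}\cap K_n}\to0$ along the subsequence. Hence ($\alpha$) cannot fail for infinitely many $j$.
\end{proof}

The set of $h$ with no critical point on $V_h\cap K_n$ is open, and it is dense by Sard's theorem. By Lemmas \ref{dense} and \ref{interior} and Baire's theorem, there is a dense $G_\delta$ set of $h$ that have $0$ as a regular value and lie in every $\mathcal U_n$. For these $h$, restriction is isometric by ($\beta$), and it is onto by ($\alpha$) and Montel's theorem. So the smooth curve $V_h$ has the extension property, and in particular it is connected. No non-zero polynomial vanishes on it, so it is not standard. \qed

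\section{Epilogue}

\begin{enumerate}
\item Agler, Kosi\'nski and McCarthy \cite{AKM} ask whether norm preserving extension of scalar functions from a variety implies the same for operator valued functions. They note that it does for algebraic subsets of $\G$. The answer is yes for every analytic subvariety of $\G$. Indeed, such a variety with the extension property is either standard, and so covered by their result, or of type (c). In case (c) extension is linear and isometric, so an operator valued $f$ is extended by extending the functions $\langle f(\cdot)e,e'\rangle$.

\item Convexity cannot be omitted from (P), and $H^\infty(\G)$ cannot be replaced by the polynomials in the Classification Theorem. \emph{There is a discrete set $V\subseteq\G$ from which every polynomial has a norm preserving extension, although the polynomial hull of $\overline V$ has interior points and does not contain $\G$.}

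Call a finite set $\Lambda\subseteq\G$ good if $\re(S-PS^*)$ is positive definite for every $\Gamma$-contraction on $\C^{\#\Lambda}$ with spectrum $\Lambda$. Such a pair is determined, up to unitary equivalence, by the Gram matrix of unit joint eigenvectors of $(S^*,P^*)$. These Gram matrices form a compact set of invertible matrices \cite[Section 5]{BS}.

Let $I=\{a\in\T:\re a>0\}$, let $\Lambda$ be good, and let $\mu\in\G$ tend to $\pi(a,z)$ with $a\in I$ and $z\in\D$. Then $\Phi_a(\mu)\to-a$, so $c(\lambda,\mu)\to1$ for $\lambda\in\Lambda$. For a $\Gamma$-contraction with spectrum $\Lambda\cup\{\mu\}$, the inner product of the eigenvectors for $\lambda$ and $\mu$ has squared modulus at most $1-c(\lambda,\mu)^2$. Along subsequences, these pairs therefore converge to the direct sum of a pair for $\Lambda$ and the scalar pair $\pi(a,z)$. For the latter, $s-p\bar s=a(1-|z|^2)$. So $\Lambda\cup\{\mu\}$ is eventually good. Starting from the empty set, we obtain a sequence $V$ whose initial segments are good and whose set of limit points is $Y=\pi(\overline I\times\overline\D)$.

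If $|\beta|\le1$, $\re\beta\ge0$ and $|\zeta|=1$, then $(\beta+\bar\beta\zeta,\zeta)\in Y$. For this point is $\pi(a,b)$ with $a,b\in\T$ and $\beta$ on the chord $[a,b]$. So the hull of $\overline V$ contains every $F_\beta$ with $\re\beta\ge0$. It does not contain $\G$, because $\max_{\overline V}|2-s|<4$.

Let $(S,P)$ be a $\Gamma$-contraction as above for a good set. By \cite{BP}, it is the compression to a co-invariant subspace of the pair of multiplications by $A^*+\zeta A$ and $\zeta$ on a vector valued Hardy space. Here $A$ has numerical radius at most one and $S^*-SP^*=D_{P^*}AD_{P^*}$, with $D_{P^*}=(1-PP^*)^{1/2}$. Goodness gives $\re A\ge0$. For $|\zeta|=1$ the matrix $A^*+\zeta A$ is normal, and its eigenvalues have the form $\beta+\bar\beta\zeta$ with $\beta$ in the numerical range of $A^*$. Hence $\|q(S,P)\|\le\|q\|_Y\le\|q\|_V$ for every polynomial $q$. The interpolation theorem \cite[Theorem 5.1]{BS} and Montel's theorem now give a norm preserving extension of $q|_V$.

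\item Two matters are not settled here. We give no geometric criterion for case (c). We also do not know whether $2\times2$ matrices suffice to test the $\Hol(V)$-von Neumann property when $V$ satisfies neither (P) nor (Z).
\end{enumerate}

\end{document}
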